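\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\HF}{\mathbf{H}\mathfrak{F}}
\newcommand{\LHF}{\mathbf{LH}\mathfrak{F}}
\newcommand{\HX}{\mathbf{H}\mathfrak{X}}
\newcommand{\LHX}{\mathbf{LH}\mathfrak{X}}

\begin{document}

\title{Rigidity of abelian group actions on acyclic complexes and Kropholler's hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An abelian group of cardinality $\aleph_n$, $1\leq n<\omega$, acts on an $(n+1)$-dimensional contractible complex with stabilizers of smaller cardinality. We show that this dimension cannot be lowered. More precisely, an abelian group acting on an acyclic complex of dimension $d$ is a union of fewer than $\aleph_d$ cosets of vertex stabilizers. It follows that an abelian group belongs to Kropholler's class $\HF$ exactly when its cardinality is at most $\aleph_\omega$, and hence that $\HF\neq\LHF$. The same results hold for locally finite $p$-groups. As an application, the statement that the abstract group $\mathrm{SL}_n(\mathbb{R})$, $n\geq 2$, belongs to $\HF$ is independent of ZFC.
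\end{abstract}

\section{Introduction}

Let $\mathfrak{F}$ be the class of finite groups. Kropholler's class $\HF$ is the smallest class that contains $\mathfrak{F}$ and contains every group acting on a finite-dimensional contractible complex with all stabilizers in the class. The class $\LHF$ consists of the groups whose finitely generated subgroups lie in $\HF$ (cf. Section \ref{classes}). It contains all soluble groups and all linear groups. The two classes have the same countable members, and it is a basic problem whether they are equal. Our first result settles this problem in ZFC.

\begin{theorem}
\label{main}An abelian group belongs to $\HF$ if and only if its cardinality is at most $\aleph_\omega$. In particular $\HF\neq\LHF$, and $\aleph_{\omega+1}$ is the least cardinality of a group that lies in $\LHF$ but not in $\HF$.
\end{theorem}

Kropholler \cite{kro} introduced these classes to prove that their torsion-free members of type $\mathrm{FP}_\infty$ have finite cohomological dimension. His theorem excludes Thompson's group $F$ from $\HF$. Arzhantseva, Bridson, Januszkiewicz, Leary, Minasyan and \'Swi\c{a}tkowski \cite{six} construct further groups outside $\HF$ by combining Helly's theorem with Smith theory, and Gandini \cite{gan} shows that the first Grigorchuk group is another example. All of these groups are finitely generated, so they lie outside $\LHF$ as well. Januszkiewicz, Kropholler and Leary \cite{jkl} prove that the hierarchy $\mathbf{H}_\alpha\mathfrak{F}$ filtering $\HF$ grows at every countable ordinal $\alpha$. The work closest to ours is that of Dicks, Kropholler, Leary and Thomas \cite{dklt}. They locate large free abelian groups in the hierarchy, up to the group of rank $\aleph_\omega$, which lies in $\mathbf{H}_3\mathfrak{F}$ but not in $\mathbf{H}_2\mathfrak{F}$. To our knowledge, the case of rank $\aleph_{\omega+1}$ has remained open since then.

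The dimension bounds in \cite{dklt}, like those studied by Kropholler and Thomas \cite{kt}, concern actions with small stabilizers. In order to exclude a group from the whole hierarchy, we must allow arbitrary stabilizers of smaller cardinality than the group. The following weakening of the existence of a fixed point is suited to this purpose.

\begin{definition}
Let $\kappa$ be a cardinal. An action of a group $G$ on a complex $X$ is $\kappa$-confined if there is a set $S$ of fewer than $\kappa$ vertices such that $gS\cap S\neq\emptyset$ for every $g\in G$.
\end{definition}

For example, an action is $2$-confined exactly when it fixes a vertex.

\begin{theorem}
\label{abelian}Let $X$ be a complex of finite dimension $d$ that is acyclic over some field. Every action of an abelian group $G$ on $X$ is $\aleph_d$-confined. Consequently, if $\lambda$ is a regular cardinal with $\aleph_d\leq\lambda\leq|G|$, then some subgroup of cardinality $\lambda$ has a fixed point.
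\end{theorem}

A group of cardinality $\aleph_n$ acts on an $(n+1)$-dimensional contractible complex with countable stabilizers (cf. Lemma \ref{upper}), so the bound is sharp. For $n\geq 1$, the least dimension of a contractible complex on which an abelian group of cardinality $\aleph_n$ acts with all stabilizers of smaller cardinality is therefore $n+1$.

\begin{theorem}
\label{pgroup}Let $p$ be a prime. Every action of a locally finite $p$-group on an $\mathbb{F}_p$-acyclic complex of finite dimension $d$ is $\aleph_d$-confined.
\end{theorem}

\begin{corollary}
\label{examples}Let $G$ be a periodic soluble group, a periodic locally nilpotent group, or the group $\mathrm{SL}_n(K)$ $(n\geq 2)$ over a field $K$. Then $G\in\HF$ if and only if $|G|\leq\aleph_\omega$. Each of the abstract groups $\mathbb{R}$, $\mathrm{SL}_n(\mathbb{R})$ and $\mathrm{SL}_n(\mathbb{Q}_p)$ belongs to $\HF$ if and only if $2^{\aleph_0}<\aleph_\omega$.
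\end{corollary}

The inequality $2^{\aleph_0}<\aleph_\omega$ is independent of ZFC (see \cite{jech}).

The Helly-type form of the proofs follows Ye \cite{ye}. He finds fixed points for abelian subgroups of matrix groups acting on low-dimensional $\mathrm{CAT}(0)$ spaces by applying Helly's theorem to the reflection group $\mathbb{Z}^n\rtimes((\mathbb{Z}/2)^n\rtimes S_n)$ of the cubical tiling. This builds on the Helly arguments of Farb \cite{farb} and Bridson \cite{bri}. In our setting there are no convex sets, and there may be no reflections. We replace the two mirrors that bound a cube in a given direction by an acyclic subcomplex and one of its translates. The subcomplexes are found by a descent through the cardinals $\aleph_{d-1},\ldots,\aleph_0$, modelled on the arguments of Kuratowski \cite{kur}, Osofsky \cite{oso} and Mitchell \cite{mit}. The method also applies to hierarchies built on other classes, such as the class of countable groups.

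\begin{theorem}
\label{last}Let $\mathfrak{X}$ be a class of groups that contains the trivial group and whose members have bounded cardinality. Then $\HX\neq\LHX$.
\end{theorem}

\section{Notations and basic facts}

\subsection{Acyclic complexes}

A complex means a CW complex. Group actions permute the cells, and an element that preserves a cell fixes it pointwise. Thus the fixed point set $X^H$ of a subgroup $H$ is a subcomplex. The stabilizer of a cell $x$ is denoted by $G_x$. Note that two subcomplexes with no common vertex are disjoint.

Throughout, $k$ is $\mathbb{Q}$ or $\mathbb{F}_p$, and $C(X)$ is the cellular chain complex of $X$ over $k$. We call $X$ acyclic if the augmented complex $C(X)\rightarrow k\rightarrow 0$ is exact. A reduced cycle is a cycle of positive degree or a $0$-chain of augmentation zero. A complex that is acyclic over a field is acyclic over its prime field, so the restriction on $k$ loses nothing. For subcomplexes $A$ and $B$ we have
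\begin{equation*}
C(A\cap B)=C(A)\cap C(B),\qquad C(A\cup B)=C(A)+C(B).
\end{equation*}

We will use Smith's theorem (see \cite{brown}, Section VII.10).

\begin{lemma}
\label{smith}If a finite $p$-group $P$ acts on a finite-dimensional $\mathbb{F}_p$-acyclic complex $X$, then $X^P$ is $\mathbb{F}_p$-acyclic.
\end{lemma}

For the next lemma, see \cite{lw} (Theorem 5.31), and compare \cite{dklt}.

\begin{lemma}
\label{upper}Let $n<\omega$. A group of cardinality at most $\aleph_n$ acts on a contractible complex of dimension at most $n+1$ so that each stabilizer is contained in a finitely generated subgroup.
\end{lemma}

\subsection{Kropholler's classes\label{classes}}

Let $\mathfrak{X}$ be a class of groups and put $\mathbf{H}_0\mathfrak{X}=\mathfrak{X}$. For an ordinal $\alpha>0$, a group belongs to $\mathbf{H}_\alpha\mathfrak{X}$ if it acts on a finite-dimensional contractible complex so that each cell stabilizer belongs to $\mathbf{H}_\beta\mathfrak{X}$ for some $\beta<\alpha$. The union of these classes is $\HX$. A group belongs to $\LHX$ if each of its finite subsets lies in a subgroup belonging to $\HX$.

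The classes $\HF$ and $\LHF$ are closed under taking subgroups, and $\LHF$ contains all locally finite, soluble and linear groups (see \cite{kro,kro2}). The following known consequence of Lemma \ref{upper} gives the easy half of Theorem \ref{main}.

\begin{lemma}
\label{small}If $G\in\LHF$ and $|G|\leq\aleph_\omega$, then $G\in\HF$.
\end{lemma}

\begin{proof}
When $|G|<\aleph_\omega$, the stabilizers of the action in Lemma \ref{upper} lie in $\HF$, and hence so does $G$. When $|G|=\aleph_\omega$, write $G$ as the union of subgroups $G_0\leq G_1\leq\cdots$ of smaller cardinality. Each $G_n$ lies in $\HF$ by the first case. The graph with vertex set $\bigsqcup_n G/G_n$, in which $gG_n$ is joined to $gG_{n+1}$, is a tree. The group $G$ acts on it with stabilizers conjugate to the $G_n$.
\end{proof}

\section{Basic facts on confined actions}

\begin{lemma}
\label{cosets}Let $\kappa$ be infinite and suppose that an action of $G$ is $\kappa$-confined.

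(1) The group $G$ is a union of fewer than $\kappa$ cosets of vertex stabilizers.

(2) If $\lambda$ is regular and $\kappa\leq\lambda\leq|G|$, then some subgroup of cardinality $\lambda$ fixes a vertex.
\end{lemma}

\begin{proof}
Let $S$ be as in the definition. Then $G$ is the union of the sets $\{g:gx=y\}$ for $x,y\in S$, and each of these is empty or a coset of $G_x$. This proves (1). A union of fewer than $\lambda$ sets of cardinality less than $\lambda$ has cardinality less than $\lambda$, so some $G_x$ has cardinality at least $\lambda$. This proves (2).
\end{proof}

\begin{lemma}
\label{descent}Let $\mathfrak{C}$ and $\mathfrak{X}$ be disjoint classes of groups. Suppose that whenever a group in $\mathfrak{C}$ acts on a finite-dimensional contractible complex, some vertex stabilizer lies in $\mathfrak{C}$. Then $\mathfrak{C}$ is disjoint from $\HX$.
\end{lemma}

\begin{proof}
Otherwise there is a least ordinal $\alpha$ such that $\mathbf{H}_\alpha\mathfrak{X}$ contains a group $G\in\mathfrak{C}$. Then $\alpha>0$. The action that puts $G$ in $\mathbf{H}_\alpha\mathfrak{X}$ has a stabilizer in $\mathfrak{C}\cap\mathbf{H}_\beta\mathfrak{X}$ for some $\beta<\alpha$, a contradiction.
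\end{proof}

\section{Helly's theorem and cubes}

Write $[m]=\{1,\ldots,m\}$ and give the cube $[0,1]^m$ its usual cell structure. Its faces are
\begin{equation*}
Q_{I,J}=\{x:x_i=0\text{ for }i\in I,\ x_j=1\text{ for }j\in J\},
\end{equation*}
where $I$ and $J$ are disjoint subsets of $[m]$. Given subcomplexes $A_1,B_1,\ldots,A_m,B_m$ of a complex $X$, put
\begin{equation*}
A_I=\bigcap_{i\in I}A_i,\qquad X_{I,J}=A_I\cap\bigcap_{j\in J}B_j,
\end{equation*}
where an empty intersection means $X$.

\begin{definition}
Let $L$ be a subcomplex of $[0,1]^m$. A chain map $\varphi:C(L)\rightarrow C(X)$ is carried by $(A_i,B_i)_{i\leq m}$ if it preserves the augmentation and $\varphi(Q_{I,J})\in C(X_{I,J})$ for every face $Q_{I,J}$ of $L$.
\end{definition}

The following is a case of the acyclic carrier lemma.

\begin{lemma}
\label{carrier}Let $L\subseteq[0,1]^m$ be a subcomplex, possibly empty. Suppose that $X_{I,J}$ is acyclic for every face $Q_{I,J}$ not in $L$. Then every carried chain map on $L$ extends to a carried chain map on $[0,1]^m$.
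\end{lemma}

\begin{proof}
Extend over the faces in order of dimension. Send a new vertex $Q_{I,J}$ to a vertex of $X_{I,J}$. For a new face $Q_{I,J}$ of positive dimension, $\varphi(\partial Q_{I,J})$ is a reduced cycle in $X_{I,J}$. Let $\varphi(Q_{I,J})$ be a chain in $X_{I,J}$ with this boundary.
\end{proof}

The next lemma is a chain-level version of the classical argument of Lebesgue and Sperner.

\begin{lemma}
\label{helly}Suppose that a chain map $\varphi:C([0,1]^m)\rightarrow C(X)$ is carried by $(A_i,B_i)_{i\leq m}$, and that $A_1\cap\cdots\cap A_m$ is disjoint from every $B_j$. Then $\dim X\geq m$.
\end{lemma}

\begin{proof}
For $0\leq j\leq m$, put
\begin{equation*}
F_j=Q_{[j],\emptyset},\qquad Y_j=A_{[j]},\qquad V_j=A_{j+1}\cup\cdots\cup A_m\cup B_1\cup\cdots\cup B_m.
\end{equation*}
Then $\varphi(F_j)\in C(Y_j)$. We prove by downward induction on $j$ that
\begin{equation}
\varphi(F_j)\notin\partial C(Y_j)+C(V_j).  \label{essential}
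\end{equation}

Suppose that $\varphi(F_m)=\partial e+v$ with $e\in C(Y_m)$ and $v\in C(V_m)$. Then $v\in C(Y_m\cap V_m)=0$. This is impossible, since $\varphi(F_m)$ has augmentation $1$.

Now assume (\ref{essential}) for some $j\geq 1$, and suppose that $\varphi(F_{j-1})=\partial e+v$ with $e\in C(Y_{j-1})$ and $v\in C(V_{j-1})$. The chain $v$ is supported in $Y_{j-1}\cap(A_j\cup V_j)$. Hence $v=a+b$ with $a\in C(Y_j)$ and $b\in C(V_j)$, and
\begin{equation*}
\varphi(\partial F_{j-1})=\partial a+\partial b.
\end{equation*}
Every facet of $F_{j-1}$ other than $F_j$ lies in $\{x_i=1\}$ for some $i$, or in $\{x_i=0\}$ for some $i>j$. Its image therefore lies in $C(V_j)$. It follows that $\pm\varphi(F_j)\in\partial a+C(V_j)$, contrary to (\ref{essential}).

For $j=0$, we conclude that the $m$-chain $\varphi(F_0)$ is not zero.
\end{proof}

Together the two lemmas give a theorem of Helly type: if all the $X_{I,J}$ are acyclic and $\dim X<m$, then $A_1\cap\cdots\cap A_m\cap B_j\neq\emptyset$ for some $j$. Compare the theorem on pairs of convex sets in \cite{bri}. We keep the lemmas separate because one of our subcomplexes will not be acyclic.

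\subsection{The choice of the subcomplexes}

The following proposition holds for all groups.

\begin{proposition}
\label{config}Let $d\geq 1$ and let $G$ act on an acyclic complex $X$. Let $H_1,\ldots,H_{d+1}$ be subgroups of $G$, not necessarily distinct, none of whose actions is $\aleph_d$-confined. Then there are subcomplexes $A_1,\ldots,A_d$ and elements $t_j\in H_j$ $(1\leq j\leq d)$ with the following properties, where $Y=A_1\cap\cdots\cap A_d$.

\begin{enumerate}
\item[(i)] $A_I$ is acyclic for every $I\subseteq[d]$.

\item[(ii)] $t_jA_i=A_i$ whenever $i\neq j$.

\item[(iii)] $t_jY\cap Y=\emptyset$ for every $j$.

\item[(iv)] For every finite subcomplex $Z$ of $X$, there is $t\in H_{d+1}$ such that $tA_i=A_i$ for all $i$ and $Y\cap Z\cap tZ=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a vertex $v_0$. For each reduced cycle $z$ of $X$, fix a chain $f(z)$ with $\partial f(z)=z$. Let $\Omega$ be the disjoint union of $G$ and the set of cells of $X$. Call a subset $M\subseteq\Omega$ \emph{closed} if

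\begin{enumerate}
\item[(a)] $M\cap G$ is a subgroup;

\item[(b)] the cells in $M$ form a subcomplex $X_M$ that contains $v_0$ and is invariant under $M\cap G$;

\item[(c)] $f(z)\in C(X_M)$ for every reduced cycle $z\in C(X_M)$.
\end{enumerate}

If $M$ is closed, then $X_M$ is acyclic. Intersections of closed sets and unions of non-empty chains of closed sets are closed, and $X_{M\cap N}=X_M\cap X_N$. Moreover, for infinite $\mu$, every subset of cardinality at most $\mu$ lies in a closed set of cardinality at most $\mu$. To see this, adjoin the elements required by (a)--(c) and repeat countably many times. The bound on the cardinality is preserved because $k$ is countable and every cell lies in a finite subcomplex.

Call a closed set $U$ \emph{$\kappa$-mobile} if, for every $j\leq d+1$ and every set $S$ of fewer than $\kappa$ vertices of $X_U$, there is $g\in H_j\cap U$ with $gS\cap S=\emptyset$. By hypothesis, $U_0=\Omega$ is $\aleph_d$-mobile. For $i=1,\ldots,d$, we construct a closed set $M_i$ and an element $t_i$ such that, with $U_i=U_{i-1}\cap M_i$,

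\begin{enumerate}
\item[(1)] $t_1,\ldots,t_{i-1}\in M_i$;

\item[(2)] $U_i$ is $\aleph_{d-i}$-mobile;

\item[(3)] $t_i\in H_i\cap U_{i-1}$ and $t_iX_{U_i}\cap X_{U_i}=\emptyset$.
\end{enumerate}

Suppose that the construction is done below $i$, and put $\mu=\aleph_{d-i}$. Since $U_{i-1}$ is $\mu^{+}$-mobile, each group $H_j\cap U_{i-1}$ can move any subcomplex of $X_{U_{i-1}}$ with at most $\mu$ cells off itself.

Define an increasing chain $(N_\xi)_{\xi<\mu}$ of closed sets of cardinality at most $\mu$ as follows. Let $N_0$ contain $t_1,\ldots,t_{i-1}$, and take unions at limit ordinals. Given $N_\xi$, choose for each $j\leq d+1$ an element $g_{\xi,j}\in H_j\cap U_{i-1}$ that moves $X_{U_{i-1}\cap N_\xi}$ off itself. Let $N_{\xi+1}$ contain $N_\xi$ and these elements. Finally, put
\begin{equation*}
M_i=\bigcup_{\xi<\mu}N_\xi.
\end{equation*}
This is a closed set of cardinality at most $\mu$, and it satisfies (1).

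Let $S$ be a set of fewer than $\mu$ vertices of $X_{U_i}$. Since $\mu$ is regular, $S$ lies in $X_{U_{i-1}\cap N_\xi}$ for some $\xi<\mu$. The element $g_{\xi,j}$ belongs to $H_j\cap U_i$ and moves $S$ off itself. This proves (2). As $X_{U_i}$ has at most $\mu$ cells, there is also an element $t_i$ satisfying (3). This completes the construction.

Put $A_i=X_{M_i}$, so that $Y=X_{U_d}$. Property (i) holds because intersections of closed sets are closed. If $i<j$, then $t_j\in U_{j-1}\subseteq M_i$. If $i>j$, then $t_j\in M_i$ by (1). This gives (ii). Property (iii) follows from (3), since $Y\subseteq X_{U_j}$.

For (iv), recall that $U_d$ is $\aleph_0$-mobile. Choose $t\in H_{d+1}\cap U_d$ that moves the finite complex $Y\cap Z$ off itself. Since $t$ belongs to every $M_i$, it preserves every $A_i$ and hence $Y$. Therefore
\begin{equation*}
Y\cap Z\cap tZ=(Y\cap Z)\cap t(Y\cap Z)=\emptyset,
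\end{equation*}
as required.
\end{proof}

\section{Actions of abelian groups on acyclic complexes}

We first prove a statement about commuting subgroups. It is an analog for acyclic complexes of Bridson's product lemma for $\mathrm{CAT}(0)$ spaces \cite{bri}.

\begin{proposition}
\label{commuting}Let $G$ act on an acyclic complex $X$ of dimension at most $d$. Let $H_1,\ldots,H_{d+1}$ be subgroups with $[H_i,H_j]=1$ for $i\neq j$. Then the action of some $H_i$ is $\aleph_d$-confined.
\end{proposition}

\begin{proof}
When $d=0$, the complex $X$ is a point. Suppose that $d\geq 1$ and that the conclusion fails. Take $A_i$, $t_i$ and $Y$ from Proposition \ref{config}, and put
\begin{equation*}
B_j=t_jA_j\qquad(1\leq j\leq d).
\end{equation*}
By (ii), we have $B_j\cap\bigcap_{i\neq j}A_i=t_jY$. Hence (iii) gives
\begin{equation}
Y\cap B_j=Y\cap t_jY=\emptyset.  \label{corner}
\end{equation}

For $J\subseteq[d]$, let $t_J=\prod_{j\in J}t_j$. The elements $t_j$ commute, so (ii) shows that $t_JA_i=A_i$ for $i\notin J$ and $t_JA_j=B_j$ for $j\in J$. Thus, for disjoint $I,J\subseteq[d]$,
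\begin{equation*}
X_{I,J}=t_JA_{I\cup J},
\end{equation*}
which is acyclic by (i). Lemma \ref{carrier} gives a chain map $\varphi:C([0,1]^d)\rightarrow C(X)$ carried by $(A_i,B_i)_{i\leq d}$.

We now add one more direction. Let $Z$ be a finite subcomplex such that $C(Z)$ contains the image of $\varphi$, and take $t\in H_{d+1}$ as in (iv). This element preserves each $A_j$ and commutes with each $t_j$, so it preserves each $B_j$. Hence $t\varphi$ is also carried by $(A_i,B_i)_{i\leq d}$. Put
\begin{equation*}
A_{d+1}=Z,\qquad B_{d+1}=tZ,\qquad L=[0,1]^d\times\{0,1\}.
\end{equation*}
The maps $\varphi$ on $[0,1]^d\times\{0\}$ and $t\varphi$ on $[0,1]^d\times\{1\}$ form a chain map on $L$ carried by $(A_i,B_i)_{i\leq d+1}$. A face $Q_{I,J}$ of $[0,1]^{d+1}$ that is not in $L$ has $I,J\subseteq[d]$, so $X_{I,J}$ is acyclic. By Lemma \ref{carrier}, the map extends to a carried chain map on $[0,1]^{d+1}$.

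The intersection $A_1\cap\cdots\cap A_{d+1}=Y\cap Z$ is disjoint from $B_1,\ldots,B_d$ by (\ref{corner}), and from $B_{d+1}$ by (iv). Lemma \ref{helly} gives $\dim X\geq d+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
Apply Proposition \ref{commuting} with $H_1=\cdots=H_{d+1}=G$. The second assertion follows from Lemma \ref{cosets} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathfrak{C}$ be the class of groups that contain an abelian subgroup of cardinality $\aleph_{\omega+1}$. Suppose that $G\in\mathfrak{C}$ acts on a contractible complex of finite dimension $d$, and let $A\leq G$ be such a subgroup. The cardinal $\aleph_{\omega+1}$ is regular and exceeds $\aleph_d$. By Theorem \ref{abelian}, a subgroup of $A$ of cardinality $\aleph_{\omega+1}$ fixes a vertex $x$. Thus $G_x\in\mathfrak{C}$. Lemma \ref{descent} shows that $\mathfrak{C}$ is disjoint from $\HF$. In particular, no abelian group of cardinality greater than $\aleph_\omega$ lies in $\HF$.

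Every abelian group lies in $\LHF$. The remaining assertions now follow from Lemma \ref{small}.
\end{proof}

\section{Actions of locally finite $p$-groups on acyclic complexes}

In this section $k=\mathbb{F}_p$. The elements $t_j$ need not commute, but they generate a finite $p$-group. We can therefore use their fixed point sets in place of the translates $t_jA_j$. This use of Smith theory in a Helly argument follows \cite{six}.

\medskip

\begin{proof}[Proof of Theorem \ref{pgroup}]
We may assume that $d\geq 1$. Suppose that the action of the locally finite $p$-group $G$ on $X$ is not $\aleph_d$-confined. Apply Proposition \ref{config} with every $H_j$ equal to $G$, and put
\begin{equation*}
B_j=X^{\langle t_j\rangle}\qquad(1\leq j\leq d).
\end{equation*}
For disjoint $I,J\subseteq[d]$, the finite $p$-group $P_J=\langle t_j:j\in J\rangle$ preserves the acyclic complex $A_I$, by (i) and (ii). Lemma \ref{smith} shows that $X_{I,J}=(A_I)^{P_J}$ is acyclic. By Lemma \ref{carrier}, there is a chain map $\varphi$ on $[0,1]^d$ carried by $(A_i,B_i)_{i\leq d}$.

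Choose a finite subcomplex $Z$ such that $C(Z)$ contains the image of $\varphi$, and let $t_{d+1}$ be the element $t$ given by (iv). Put
\begin{equation*}
A_{d+1}=Z,\qquad B_{d+1}=X^{\langle t_{d+1}\rangle},\qquad L=[0,1]^d\times\{0\},
\end{equation*}
and regard $\varphi$ as a carried chain map on $L$. A face $Q_{I,J}$ of $[0,1]^{d+1}$ that is not in $L$ has $I\subseteq[d]$. Since $t_{d+1}$ preserves $A_1,\ldots,A_d$, we again have $X_{I,J}=(A_I)^{P_J}$ for the finite $p$-group $P_J=\langle t_j:j\in J\rangle$ acting on $A_I$. This complex is acyclic, so $\varphi$ extends to a carried chain map on $[0,1]^{d+1}$.

By (iii), none of $t_1,\ldots,t_d$ fixes a point of $Y$. By (iv), the element $t_{d+1}$ fixes no point of $Y\cap Z$. Thus $A_1\cap\cdots\cap A_{d+1}=Y\cap Z$ is disjoint from every $B_j$. Lemma \ref{helly} gives $\dim X\geq d+1$, a contradiction.
\end{proof}

\begin{corollary}
\label{psub}A group in $\HF$ has no locally finite $p$-subgroup of cardinality greater than $\aleph_\omega$.
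\end{corollary}

\begin{proof}
Let $\mathfrak{C}$ be the class of groups that contain a locally finite $p$-subgroup of cardinality $\aleph_{\omega+1}$. By Theorem \ref{pgroup} and Lemma \ref{cosets} (2), this class satisfies the hypothesis of Lemma \ref{descent} with $\mathfrak{X}=\mathfrak{F}$.
\end{proof}

\section{Generalizations}

We now replace abelian subgroups by certain abelian sections, and $\mathfrak{F}$ by other classes of groups.

\begin{theorem}
\label{section}Let $\lambda>\aleph_\omega$ be a regular cardinal, and let $\mathfrak{X}$ be a class of groups of cardinality less than $\lambda$. Suppose that $G$ has subgroups $N\trianglelefteq H$ such that $N$ is locally finite and $H/N$ is abelian of cardinality at least $\lambda$. Then $G\notin\HX$.
\end{theorem}

\begin{proof}
Let $\mathfrak{C}$ be the class of groups having such a pair of subgroups. It is disjoint from $\mathfrak{X}$. Suppose that $G\in\mathfrak{C}$ acts on a finite-dimensional contractible complex $X$, and take $k=\mathbb{Q}$.

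The chain complex $C(X/N)$ is the complex of coinvariants $C(X)_N$. Taking coinvariants under a finite group is exact over $\mathbb{Q}$, and direct limits are exact. Hence taking $N$-coinvariants is exact, and $X/N$ is acyclic.

The abelian group $H/N$ acts on $X/N$, and the stabilizer of the image of a vertex $x$ is $H_xN/N$. By Theorem \ref{abelian}, there is a vertex $x$ for which
\begin{equation*}
H_x/(H_x\cap N)\cong H_xN/N
\end{equation*}
has cardinality at least $\lambda$. The pair $H_x\cap N\trianglelefteq H_x$ shows that $G_x\in\mathfrak{C}$. Now apply Lemma \ref{descent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
All the groups in question lie in $\LHF$, so those of cardinality at most $\aleph_\omega$ lie in $\HF$ by Lemma \ref{small}. Suppose that $|G|>\aleph_\omega$.

If $G$ is periodic and soluble, then it is locally finite, and one of the finitely many factors of its derived series has cardinality at least $\aleph_{\omega+1}$. Theorem \ref{section} shows that $G\notin\HF$.

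If $G$ is periodic and locally nilpotent, then it is the restricted direct product of locally finite $p$-groups, one for each prime $p$. One of these has cardinality greater than $\aleph_\omega$, and Corollary \ref{psub} applies.

If $G=\mathrm{SL}_n(K)$, then the elementary matrices with off-diagonal entry in position $(1,2)$ form an abelian subgroup of cardinality $|K|=|G|$. Theorem \ref{section} applies with $N=1$.

Finally, $\mathbb{R}$, $\mathrm{SL}_n(\mathbb{R})$ and $\mathrm{SL}_n(\mathbb{Q}_p)$ have cardinality $2^{\aleph_0}$, and $2^{\aleph_0}\neq\aleph_\omega$ by K\"onig's theorem. The last assertion follows from the first one and Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{last}]
Choose a regular cardinal $\lambda>\aleph_\omega$ that exceeds the cardinality of every group in $\mathfrak{X}$, and let $G$ be free abelian of rank $\lambda$. A finitely generated subgroup of $G$ acts freely on a cubulated Euclidean space, so it belongs to $\mathbf{H}_1\mathfrak{X}$. Thus $G\in\LHX$. By Theorem \ref{section}, $G\notin\HX$.
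\end{proof}

\begin{remark}
Some hypothesis on the group is necessary in Theorems \ref{abelian} and \ref{pgroup}, since a free group of any rank acts freely on a tree. Our arguments do not decide whether every soluble group in $\HF$, or every locally finite group in $\HF$, has cardinality at most $\aleph_\omega$.
\end{remark}

\end{document}
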